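\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Hst}{\mathcal{H}^{\rm st}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\ot}{\otimes}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title[Harmonic modules of the loop braid group]{Harmonic modules of the loop braid group for all braided vector spaces of group type}
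\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Loop braid group, braided vector space, Yetter--Drinfeld module, Schur--Weyl duality}

\begin{abstract}
We define harmonic modules of the loop braid group $LB_n$ for every braided vector space of group type. We prove that they are irreducible and pairwise non-isomorphic once each charge reaches an explicit bound, and we show that the bound is sharp. For the family $\tau_N$, treated by K\'ad\'ar, Martin, Rowell and Wang when $N=2,3$, no bound is needed, and their conjecture for all $N$ follows. For their affine family we find the image for all parameters and, when $1-t$ is a unit, all irreducible constituents for $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

The exchange statistics of $n$ unlinked loop-like excitations in three spatial dimensions is a representation of the loop braid group $LB_n$. In a gauge theory a loop carries a flux $g$, and $g$ acts on any other loop that is threaded through it \cite{BWC,BFM}. The algebraic form of this rule is a braided vector space of group type. The irreducible summands of its tensor powers are the sectors that loop braiding cannot mix, and our aim is to find them.

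This problem was posed by K\'ad\'ar, Martin, Rowell and Wang \cite[\S4]{KMRW}. They considered a one-parameter family of representations $\tau_N$ on $(\C^N)^{\ot n}$, with abelian gauge group, and split it by charge and colour symmetry into \emph{harmonic modules}. They proved that these are irreducible for $N=2,3$ \cite[Theorem 4.13]{KMRW} and conjectured that they form a complete set of irreducibles for every $N$. For a second, affine, family with non-abelian gauge group they gave a sufficient condition for the image to be $\AGL_{n-1}(\Z_m)$, and conjectured that it is necessary.

Since then, charge-conserving loop braid representations have been classified \cite{MRT}, a Schur--Weyl duality has been found for the loop Hecke algebra \cite{JLSV}, and irreducible representations of small dimension have been studied \cite{Sy}. The closest results on $\tau_N$ come from a different direction. We shall see that its image is a quotient of the party algebra. Once this is noticed, the conjecture for $\tau_N$ can also be deduced from work of Tanabe \cite{Ta} and Kosuda \cite{Ko}; see \cite{AJ} for a related deformation. That route depends on the special form of $\tau_N$.

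Here we treat all braided vector spaces $V$ of group type. The associated group $G$ may be non-abelian or infinite, and the braiding need not be unitary or monomial. We attach a harmonic module $Y(W,\pi)$ to each braided subspace $W$ of (the semisimplification of) $V$ and each irreducible representation $\pi$ of $\Aut(W)$. Our main result, Theorem~\ref{t:main}, says that \emph{the harmonic modules whose charges are all at least $\max(2,\kappa+1)$ are irreducible and pairwise non-isomorphic}, and it identifies the labels $\pi$ that occur. The number $\kappa$ is a subgroup chain length, at most $2\log_2[G:Z(G)]$. These modules fill all but an exponentially small fraction of $V^{\ot n}$.

One would like to remove the condition on charges. This is possible for a class of diagonal braidings that covers $\tau_N$ (Theorem~\ref{t:diag}). In general it is not: for $\kappa=0$ and for every odd $\kappa\geq3$ we exhibit a reducible harmonic module whose charges are one less than the bound (Proposition~\ref{p:sharp}). We do not decompose the harmonic modules of small charge for general $V$.

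Several ideas in the proof have precedents. Requiring each conjugacy class to occur many times is the hypothesis of the Conway--Parker theorem on braid orbits \cite[Appendix]{FV}. Replacing redundant generators one at a time is standard for the action of $\Aut(F_n)$ on generating tuples \cite{Gil,Pak}. Describing intertwiners by subgroups of a product, and simple objects by representations of automorphism groups, follows the pattern of Knop's tensor envelopes \cite{Kn}, and the range we obtain resembles the stable range for dual pairs of finite linear groups \cite{GH}. The main new step is Lemma~\ref{l:exchange}. It works relative to a normal subgroup, because in the tuples we meet a conjugacy class may occur only once, and it controls the linear holonomy as well as the orbits.

The paper is organised as follows. Sec.~2 fixes notation for $LB_n$. In Sec.~3 we describe the braided subspaces of a group-type braided vector space and compute the image of the affine representations. In Sec.~4 we construct the harmonic modules, prove the main theorem, apply it to the two families of \cite{KMRW}, and show that its range is sharp.

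\section{The loop braid group and its local representations}

We use the presentation of \cite{FRR,BWC}. The \textbf{loop braid group} $LB_n$ has generators $\sigma_i,s_i$ for $1\leq i<n$. The $\sigma_i$ satisfy the relations of the braid group $\B_n$, the $s_i$ satisfy those of the symmetric group $\Sn_n$, and
\begin{enumerate}
\item[(L0)] $\sigma_is_j=s_j\sigma_i$ for $|i-j|>1$,
\item[(L1)] $s_is_{i+1}\sigma_i=\sigma_{i+1}s_is_{i+1}$,
\item[(L2)] $\sigma_i\sigma_{i+1}s_i=s_{i+1}\sigma_i\sigma_{i+1}$.
\end{enumerate}

All vector spaces are complex and finite dimensional. A \textbf{braided vector space} (BVS) is a space $V$ with a solution $c\in\GL(V\ot V)$ of the Yang--Baxter equation. A representation of $LB_n$ on $V^{\ot n}$ is \textbf{local} if $\sigma_i$ and $s_i$ act by fixed operators $c$ and $S$ on the factors $i,i+1$. Unless stated otherwise, $S$ is the flip. We write $L_n(V)$ for the image of $\C[LB_n]$ in $\End(V^{\ot n})$. Its irreducible representations are the composition factors of $V^{\ot n}$.

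\section{Representations from group-type braided vector spaces}

A BVS is of (right) \textbf{group type} \cite{AS,KMRW} if it has a basis $e_1,\dots,e_N$ with $c(u\ot e_j)=e_j\ot g_j(u)$ for some $g_j\in\GL(V)$. It then gives a local representation of $LB_n$ \cite[Prop.~3.3]{KMRW}. The left-handed version is obtained by inverting $c$, and we do not discuss it separately.

Put $X=\{g_1,\dots,g_N\}$ and $G=\langle X\rangle\subseteq\GL(V)$. Let $V_g$ be the span of the $e_j$ with $g_j=g$, and let $p_g$ be the projection of $V=\bigoplus V_g$ onto $V_g$. The Yang--Baxter equation says that $hV_g=V_{hgh^{-1}}$. A graded module with this property is a \textbf{Yetter--Drinfeld module}, or YD module (cf.\ \cite{GR}). Set
\begin{equation}\label{e:R}
R=cS=\sum_{g}p_g\ot g,
\end{equation}
and for $i\neq j$ let $R_{ij}$ be the operator on $V^{\ot n}$ that applies the degree of the $i$th factor to the $j$th factor. The image of $LB_n$ is generated by the $R_{ij}$ and the place permutations. These formulas make sense for a YD module over any group.

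The space $V_g$ consists of the $v$ with $R(v\ot u)=v\ot gu$ for all $u$. So an isomorphism $f:V'\to V$ of group-type BVSs is a linear bijection with $fV'_g=V_{fgf^{-1}}$ for all $g$. We write $\Aut(V)$ for the group of BVS automorphisms.

The centre $Z$ of $G$ is the kernel of the conjugation action on $X$, so it has finite index. We shall use Schur's theorem that a group with centre of finite index has finite commutator subgroup.

\subsection{Semisimplicity}

Call an inner product on a YD module \textbf{adapted} if the homogeneous components are orthogonal and the group acts by normal operators.

\begin{lemma}\label{l:adapted}
Let $\Gamma$ be a group with centre of finite index. A YD module $U$ over $\Gamma$ is semisimple if and only if it has an adapted inner product.
\end{lemma}

\begin{proof}
If $U$ is simple then $Z(\Gamma)$ acts by scalars. After dividing the action of each $g$ by $|\det g|^{1/\dim U}$, these scalars have modulus one. Take an inner product with orthogonal homogeneous components and average it over $\Gamma/Z(\Gamma)$. Each $g$ is now a multiple of a unitary operator. For semisimple $U$ take an orthogonal sum. Conversely, the adjoint of a normal operator is a polynomial in that operator. Hence for an adapted inner product the orthogonal complement of a YD submodule is a YD submodule.
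\end{proof}

Let $V^{\rm ss}$ be the sum of the composition factors of the YD module $V$. After merging degrees that act in the same way, it is a group-type BVS with an adapted inner product. A composition series of $V$ induces an $LB_n$-stable filtration of $V^{\ot n}$ with associated graded module $(V^{\rm ss})^{\ot n}$. Thus $L_n(V)$ and $L_n(V^{\rm ss})$ have the same irreducible representations.

\emph{From now on $V$ is semisimple, with a fixed adapted inner product.} Then $R$ is normal. It follows that $L_n(V)$ and $\Aut(V)$ are closed under adjoints, so both act completely reducibly on $V^{\ot n}$.

Write the isotypic decomposition of the YD module $V$ as
\[
V=\bigoplus_{a}V[a],\qquad V[a]=U_a\ot\C^{m_a}\neq0,
\]
with $U_a$ simple. This sum is orthogonal. We call the indices $a$ the \textbf{letters} of $V$. The degrees of $U_a$ form one conjugacy class $X_a$, and $Z$ acts on $U_a$ by a character $\chi_a$. Since $G\subseteq\GL(V)$,
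\begin{equation}\label{e:faithful}
\bigcap_a\ker\chi_a=1 .
\end{equation}
For a word $\wa=(a_1,\dots,a_n)$, the space $V[\wa]=V[a_1]\ot\cdots\ot V[a_n]$ is stable under the $R_{ij}$. The group $\Aut(V)$ permutes the $V[a]$. The kernel of its conjugation action on $X$ is the finite index subgroup
\[
\Aut^0(V)=\prod_a\GL_{m_a}(\C).
\]

\subsection{Braided subspaces}

A subspace $W\subseteq V$ is \textbf{braided} if $R$ preserves $W\ot W$. It need not be graded or $G$-stable.

\begin{lemma}\label{l:sub}
{\rm(a)} Let $W\neq0$ be braided and put $\Sigma=\{g:p_gW\neq0\}$. Then $\Sigma$ preserves $W$, and $W$ is a semisimple group-type BVS with degrees $g|_W$, $g\in\Sigma$. Its projection onto degree $h$ is the restriction of $\sum p_g$, summed over the $g\in\Sigma$ with $g|_W=h$.

{\rm(b)} The following are proper braided subspaces, and every proper braided subspace lies in one of them:
\begin{enumerate}
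\item[(i)] $V_H=\bigoplus_{g\in H}V_g$, for a proper subgroup $H$ of $G$;
\item[(ii)] the fixed space $V^M$ of a normal subgroup $M\neq1$ of $G$;
\item[(iii)] a proper YD submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $w,u\in W$ we have $\sum_gp_gw\ot gu\in W\ot W$. The nonzero $p_gw$ are linearly independent, so $gu\in W$ for $g\in\Sigma$. It also follows that $\sum_{g\in\Sigma}\theta(g|_W)p_g$ preserves $W$ for every linear form $\theta$ on $\End(W)$. Choose $\theta$ with distinct nonzero values on the distinct restrictions. The stated sums of $p_g$ are spectral projections of this operator, so they preserve $W$. Hence the restriction of $R$ has the form \eqref{e:R}. The restricted inner product is adapted.

(b) The spaces (i) and (iii) are clearly braided, and all three kinds are proper. Let $v,u\in V^M$ and $\mu\in M$. Then $gu\in V^M$ and $\mu g\mu^{-1}u=gu$. Since $\mu p_gv=p_{\mu g\mu^{-1}}v$, the tensor $\sum_gp_gv\ot gu$ is fixed by $\mu\ot1$ and $1\ot\mu$. So $V^M$ is braided.

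Now let $W\neq0$ be proper and braided. If $H=\langle\Sigma\rangle\neq G$ then $W\subseteq V_H$. Otherwise $G$ acts on $W$, with some kernel $M$. If $M\neq1$ then $W\subseteq V^M$. If $M=1$ then $W$ is graded by (a), so it is a YD submodule.
\end{proof}

For a finite group $M$ put $e_M=|M|^{-1}\sum_{\mu\in M}\mu$. Normal operators of finite order are unitary, so for $M\leq G$ this is the orthogonal projection onto $V^M$.

\subsection{The image in the affine case}

Let $t$ be a unit of $\Z_m$. The \textbf{affine} BVS $V_{m,t}$ has basis $e_i$, $i\in\Z_m$, and $g_j(e_i)=e_{ti+(1-t)j}$ \cite[\S3.1]{KMRW}. The group $LB_n$ permutes the basis of $V_{m,t}^{\ot n}$, acting on the index vectors $v\in\Z_m^n$ through a homomorphism $\rho_{m,t}:LB_n\to\GL_n(\Z_m)$. Explicitly, $R_{ij}$ replaces $v_j$ by $tv_j+(1-t)v_i$. The image lies in the group of invertible matrices with row sums $1$, which we identify with $\AGL_{n-1}(\Z_m)$.

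\begin{prop}\label{p:image}
Let $n\geq2$ and $I=(1-t)\Z_m$. Then $\rho_{m,t}(LB_n)=\Gamma\cdot\Sn_n$, where
\[
\Gamma=\{A\in\AGL_{n-1}(\Z_m):A\equiv1\bmod I,\ \det A\in\langle t\rangle\}.
\]
\end{prop}

\begin{proof}
The $R_{ij}$ lie in $\Gamma$, and we must show that they generate it. Use the coordinates $u_j=v_j-v_n$ ($j<n$) and $v_n$. The elements of $\Gamma$ are the maps
\[
(u,v_n)\mapsto(Bu,\ v_n+\xi(u)),\qquad B\equiv1,\ \ \xi\equiv0\bmod I,\quad\det B\in\langle t\rangle .
\]
For $i,j<n$, the map $R_{nj}$ multiplies $u_j$ by $t$, and $R_{ij}$ replaces $u_j$ by $tu_j+(1-t)u_i$. So with $\xi=0$ we obtain all diagonal matrices over $\langle t\rangle$, and the group $E$ generated by the elementary matrices $E_{ij}(r)$, $r\in I$.

We claim that $E$ contains every $B\equiv1\bmod I$ with determinant $1$ and diagonal entries in $1+I^2$ (cf.\ \cite{Ti}). This may be checked over each local factor of $\Z_m$. If $I$ is the whole ring, it is the generation of $\SL_{n-1}$ by elementary matrices. Otherwise the diagonal entries are units, and row and column operations from $E$ reduce $B$ to a diagonal matrix over $1+I^2$ of determinant $1$. The same reduction turns $E_{ij}(r)E_{ji}(r')$ into the diagonal matrix with entries $1+rr'$ and $(1+rr')^{-1}$ in places $i,j$. Every element of $I^2$ is a product $rr'$ with $r,r'\in I$, so the claim follows.

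Now take any $B\equiv1\bmod I$ with $\det B\in\langle t\rangle$. We have $t^k\equiv1+k(t-1)\bmod I^2$. Multiplying by a diagonal matrix over $\langle t\rangle$, we may therefore arrange that $\det B=1$ and that all diagonal entries but the last lie in $1+I^2$. The last then does too, because $\det B\equiv\prod_iB_{ii}\bmod I^2$. Thus we obtain all elements of $\Gamma$ with $\xi=0$. Finally $R_{in}$ has $\xi(u)=(1-t)u_i$, and these forms generate all the permitted $\xi$.
\end{proof}

\begin{remark}
For $n\geq3$ the image is $\AGL_{n-1}(\Z_m)$ if and only if $1-t$ is a unit and $\langle-1,t\rangle=\Z_m^\times$. Indeed, modulo a prime dividing $m$ and $1-t$ the image consists of permutation matrices, so no element has first row $(1,1,-1,0,\dots,0)$. This proves the sharpness conjectured in \cite[Remark 3.9]{KMRW} for $n\geq3$. It fails for $n=2$: when $m=6$ and $t=5$ the image has order $12$, and so equals $\AGL_1(\Z_6)$.
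\end{remark}

\section{Irreducible representations of the quotient algebras}

\subsection{Harmonic modules}

For a nonzero braided subspace $W\subseteq V$, the space of \textbf{harmonic tensors} is
\[
\Har_n(W)=\Big(\sum_{W'\subsetneq W\text{ braided}}W'^{\ot n}\Big)^{\perp}\subseteq W^{\ot n}.
\]
It is stable under the commuting actions of $LB_n$ and $\Aut(W)$. It is isomorphic to the quotient of $W^{\ot n}$ by the displayed sum, so up to isomorphism it depends only on the BVS $W$. The \textbf{harmonic modules} are the multiplicity spaces $Y(W,\pi)$ in
\begin{equation}\label{e:harm}
\Har_n(W)\cong\bigoplus_\pi\pi\ot Y(W,\pi),
\end{equation}
where $\pi$ runs over the irreducible representations of $\Aut(W)$. Induction on dimension gives $V^{\ot n}=\sum_W\Har_n(W)$. Hence
\begin{equation}\label{e:occurs}
\text{every irreducible $L_n(V)$-module occurs in some $Y(W,\pi)$.}
\end{equation}

Call $\pi$ a \textbf{label of degree $n$} if its restriction to $\Aut^0(W)$ contains an outer product $\boxtimes_aS_{\lambda_a}(\C^{m_a})$ of Schur modules in which $\lambda_a$ has exactly $m_a$ nonzero parts and $\sum_a|\lambda_a|=n$. The positive integers $|\lambda_a|$ are the \textbf{charges} of $\pi$. By Clifford theory they are well defined up to order. The $\pi$-isotypic part of $W^{\ot n}$ lies in the sum of the $W[\wa]$ in which the letters occur with these multiplicities. If $W$ is simple, there is a single charge, equal to $n$.

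A sequence $z_1,\dots,z_r$ in a group $K$ is \textbf{irredundant} if
\[
z_i\notin\langle z_1,\dots,z_{i-1}\rangle Z(K)\qquad(1\leq i\leq r).
\]
Let $\kappa=\kappa(V)$ be the greatest length of an irredundant sequence in $G\times G$ with entries in $X\times X$, and put
\[
n_0=\max(2,\kappa+1).
\]
If $G$ is abelian then $\kappa=0$. Otherwise $\kappa\geq2$, since $X$ contains two elements that do not commute. Clearly $\kappa\leq2\log_2[G:Z]$. Also $\kappa<3\dim V$, since $G/Z$ embeds in the symmetric group on $X$, and subgroup chains in $\Sn_d$ have length less than $3d/2$ \cite{CST}. We call a label \textbf{stable} if all its charges are at least $n_0$.

The numbers $\kappa$ and $n_0$ always refer to $V$. In the rest of \S\S4.1--4.4 the symbols $G,X,Z,X_a,\chi_a$ refer to a nonzero braided subspace $W$, and their primed versions to a second one, $W'$.

\begin{lemma}\label{l:length}
In any subgroup $K\leq G\times G'$, an irredundant sequence with entries in $X\times X'$ has length at most $\kappa$.
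\end{lemma}

\begin{proof}
By Lemma~\ref{l:sub}(a) the entries lift to pairs of degrees of $V$. Suppose that one lift is a word in the earlier ones times a central element. That central element is then a word in the lifts, so it restricts to a central element of $K$, which is a contradiction. Thus the lifted sequence is irredundant.
\end{proof}

\begin{prop}\label{p:nonzero}
If $Y(W,\pi)\neq0$ then $\pi$ is a label of degree $n$. Conversely, $Y(W,\pi)\neq0$ for every label of degree $n$ whose charges all exceed $\kappa$.
\end{prop}

\begin{proof}
By classical Schur--Weyl duality, the $n$th tensor powers of the proper YD submodules of $W$ span exactly those $\Aut^0(W)$-isotypic components of $W^{\ot n}$ in which some $\lambda_a$ has fewer than $m_a$ parts. Distinct isotypic components are orthogonal, so the first assertion follows.

For the second, let $\mathcal M$ be the set of minimal normal subgroups of $G$ that meet $Z$ trivially. Each $M\in\mathcal M$ satisfies $M=[M,G]\subseteq[G,G]$, so $\mathcal M$ is finite. A nontrivial normal subgroup either meets $Z$ nontrivially, or is finite and contains a member of $\mathcal M$.

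Choose successively $M_1,M_2,\ldots\in\mathcal M$ and irreducible $G$-submodules $Q_1,Q_2,\ldots$ of the $U_a$, so that $M_i$ acts trivially on $Q_1,\dots,Q_{i-1}$ and nontrivially on $Q_i$. Stop, after $k$ steps, when every member of $\mathcal M$ acts nontrivially on some $Q_i$. Choose also an irredundant sequence $x_1,\dots,x_r\in X$ generating $G$ modulo $Z$.

We claim that $r+k\leq\kappa$. The group $D_i=M_{i+1}\cdots M_k$ acts trivially on $Q_i$. Hence $M_i\cap D_iZ=1$, for otherwise $M_i\subseteq D_iZ$ and $M_i=[M_i,G]\subseteq D_i$. Pick $\mu_i\in M_i$ and $y_i\in X$ that do not commute, and consider
\[
(x_1,x_1),\dots,(x_r,x_r),\ (\mu_ky_k\mu_k^{-1},y_k),\dots,(\mu_1y_1\mu_1^{-1},y_1).
\]
The two coordinates of $(\mu_iy_i\mu_i^{-1},y_i)$ differ modulo $D_iZ$, while those of every earlier term agree. So the sequence is irredundant, and Lemma~\ref{l:length} proves the claim.

Let $(\lambda_a)$ be as in the definition of the label $\pi$, and fix a word $\wa$ in which each $a$ occurs $|\lambda_a|>r+k$ times. We can choose nonzero vectors $u_j\in U_{a_j}$ as follows. In $k$ positions take one vector from each of $Q_1,\dots,Q_k$. In the remaining positions take homogeneous vectors, with $x_1,\dots,x_r$ among their degrees. The subgroup generated by these degrees is normal, since together with $Z$ it generates $G$. It meets every $X_a$, so it equals $G$.

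Let $\Lambda\neq0$ be the $(\lambda_a)$-isotypic part of $\bigotimes_j\C^{m_{a_j}}$, and put $F=(u_1\ot\cdots\ot u_n)\ot\Lambda\subseteq W[\wa]$. We check that $F$ is orthogonal to the $n$th power of each subspace in Lemma~\ref{l:sub}(b). For $W_H$, one of the homogeneous $u_j$ has degree outside $H$. For $W^M$ with $M\cap Z\neq1$, some $W[a]$ is orthogonal to $W^M$ by \eqref{e:faithful}. For $M\in\mathcal M$, the projection $e_M$ kills some $Q_i$. For proper YD submodules, use the first paragraph. Thus $F\subseteq\Har_n(W)$.

An automorphism $f$ of $W$ conjugates the degrees in the homogeneous positions. As these degrees generate $G$, their images determine the coset $f\Aut^0(W)$. So the translates of $F$ by coset representatives are linearly independent, and $\Har_n(W)$ contains the representation of $\Aut(W)$ induced from $\Lambda$. By Frobenius reciprocity it contains $\pi$.
\end{proof}

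\subsection{Some preparations: moves}\label{ss:moves}

Fix words $\wa$ and $\wb$ of length $n$ in the letters of $W$ and $W'$. Let $\I$ be the space of linear maps $W'[\wb]\to W[\wa]$ that commute with all $R_{ij}$.

The space $E_j=\Hom(W'[b_j],W[a_j])$ is a YD module over $G\times G'$. The action is $(g,g')f=gfg'^{-1}$, and maps from degree $y$ to degree $x$ have degree $(x,y)$. Conjugation by $R_{ij}$ is the operator $R_{ij}$ of these YD modules, so $\I$ is the common fixed space of the $R_{ij}$ in $E_1\ot\cdots\ot E_n$.

A tensor $T$ has homogeneous components $T_z$, indexed by the finite set
\[
\Omega=\{z=(z_1,\dots,z_n):z_j=(x_j,y_j)\in X_{a_j}\times X'_{b_j}\}.
\]
The group $(G\times G')^n$ acts on tensors factor by factor, and on $\Omega$ by conjugation. Write $k^{(j)}$ for the element with $k$ in position $j$ and $1$ elsewhere. Put
\[
K(z)=\langle z_1,\dots,z_n\rangle,\qquad K_j(z)=\langle z_i:i\neq j\rangle .
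\]
For $T\in\I$ we have
\begin{equation}\label{e:move}
T_{k^{(j)}z}=k^{(j)}T_z\qquad(k\in K_j(z)).
\end{equation}
Indeed, for $k=z_i$ this is invariance under $R_{ij}$, and it extends to the group generated since only the $j$th entry of $z$ changes. We call the passage from $z$ to $k^{(j)}z$ a \textbf{move}. A special case of \eqref{e:move} is:
\begin{equation}\label{e:central}
\text{if $T_z\neq0$, $\zeta\in Z$ and $(\zeta,1)\in K_j(z)$, then $\chi_{a_j}(\zeta)=1$.}
\end{equation}
The same holds for $(1,\zeta')$ and $\chi'_{b_j}$.

Moves preserve $K(z)$. Hence $\I=\bigoplus_K\I_K$, a finite sum, where $\I_K$ consists of the $T\in\I$ supported on $\Omega_K=\{z:K(z)=K\}$.

For $z\in\Omega_K$, call position $j$ \textbf{spare} if $K_j(z)Z(K)=K$. In that case $K_j(z)$ is normal in $K$ and contains $[K,K]$, and a move can replace $z_j$ by any of its $K$-conjugates. The entries at the positions that are not spare form an irredundant sequence. So by Lemma~\ref{l:length} \emph{any set of more than $\kappa$ positions contains a spare one}.

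\begin{lemma}\label{l:exchange}
Let $M\subseteq[K,K]$ be a normal subgroup of $K$, and let $z\in\Omega_K$. Assume:
\begin{enumerate}
\item[$(*)$] for each subgroup $H\leq K$ not containing $M$, there are more than $\kappa$ positions $j$ such that the $K$-conjugacy class of $z_j$ is not contained in $HZ(K)$.
\end{enumerate}
Then $T_{\nu z}=\nu T_z$ for all $T\in\I$ and all $\nu\in M^n$ with $\nu z\in\Omega_K$.
\end{lemma}

\begin{proof}
Put $z'=\nu z$. By \eqref{e:move}, the truth of $T_{z'}=\nu T_z$ is unaffected by the following two operations, and both preserve the hypotheses.
\begin{enumerate}
\item[(A)] If $M\subseteq K_j(z)$, replace $z_j$ by $z'_j$ and $\nu_j$ by $1$.
\item[(B)] If $\nu_j=1$ and $j$ is spare for both $z$ and $z'$, replace the common entry $z_j=z'_j$ by any $K$-conjugate.
\end{enumerate}
For (B), note that $K_j(z)$ and $K_j(z')$ both contain $M$ and agree modulo $M$. They are therefore equal, and the same element $k^{(j)}$, which commutes with $\nu$, can be applied to both tuples.

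We build an ordered set $J$ of positions such that $\nu_j=1$ for $j\in J$ and $(z_j)_{j\in J}$ is irredundant. Start with $J=\emptyset$, and at each stage let $H=\langle z_j:j\in J\rangle$.

Suppose that $M\not\subseteq H$, and let $P$ be the set of positions given by $(*)$. Some $j\in P\setminus J$ is spare for $z$. For otherwise the entries at $J$, followed by those at $P\setminus J$, would form an irredundant sequence of length at least $|P|>\kappa$. Apply (A) at $j$, so that $\nu_j=1$ and $z_j=z'_j$. If this entry lies in $HZ(K)$, then $j$ is spare for $z'$ as well, because $H\subseteq K_j(z')$. In that case use (B) to move the entry out of $HZ(K)$, which is possible as $j\in P$. Now append $j$ to $J$.

After at most $\kappa$ steps we have $M\subseteq H$. Then (A) applies at every position outside $J$ and reduces us to the trivial case $\nu=1$.
\end{proof}

The group $M$ is finite by Schur's theorem, so we may average over it.

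\begin{lemma}\label{l:average}
Let $M\subseteq[K,K]$ be normal in $K$, and suppose that $(*)$ holds for every $z\in\Omega_K$. Then $e_M^{\ot n}\I_K\subseteq\I$, and
\[
\I_K\subseteq e_M^{\ot n}\I_K+\sum_{K'\subsetneq K}\I_{K'} .
\]
\end{lemma}

\begin{proof}
If $f$ has degree $k\in K$, then the degrees of $e_Mf$ lie in $kM$. Therefore
\[
R(e_Mf\ot e_Mf')=e_Mf\ot ke_Mf'=(e_M\ot e_M)R(f\ot f').
\]
So for $T\in\I_K$ the tensor $e_M^{\ot n}T$ lies in $\bigoplus_{K'\subseteq K}\I_{K'}$. By Lemma~\ref{l:exchange}, its component at $z\in\Omega_K$ is $\theta(z)T_z$, where $\theta(z)>0$ is the proportion of $\nu\in M^n$ with $\nu z\in\Omega_K$. Thus taking the $\I_K$-component of $e_M^{\ot n}T$ defines an injective endomorphism of $\I_K$. It is therefore surjective.
\end{proof}

\subsection{Intertwiners}

Let $\Pi$ and $\Pi'$ be the orthogonal projections of $W^{\ot n}$ and $W'^{\ot n}$ onto their harmonic tensors. Call $T:W'^{\ot n}\to W^{\ot n}$ \textbf{negligible} if $\Pi T\Pi'=0$. For a group isomorphism $\varphi:G'\to G$, let $\Hom_\varphi$ be the space of linear maps $f:W'\to W$ with
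\[
fg'=\varphi(g')f,\qquad fW'_{g'}\subseteq W_{\varphi(g')}\qquad(g'\in G').
\]
We extend elements of $\I$ by zero to all of $W'^{\ot n}$.

\begin{prop}\label{p:inter}
Suppose that every letter of $W$ occurs at least $n_0$ times in $\wa$, and every letter of $W'$ at least $n_0$ times in $\wb$. Then each element of $\I$ is the sum of a negligible map and an element of $\sum_\varphi\Hom_\varphi^{\ot n}$.
\end{prop}

\begin{proof}
We prove this for $\I_K$ by induction on the finite set of subgroups $K=K(z)$, ordered by inclusion. We may assume $\I_K\neq0$. For each $z\in\Omega_K$, every letter occurs at a spare position.

If the projection $H$ of $K$ to $G$ is proper, then the elements of $\I_K$ have image in $(W_H)^{\ot n}$ and are negligible. The same argument, applied to adjoints, deals with $G'$. So assume that $K$ projects onto both factors.

\smallskip
\emph{Case 1: $[K,K]$ meets $G\times1$ or $1\times G'$ nontrivially.} We treat the first possibility; the second is symmetric. Choose a minimal normal subgroup $M=M_0\times1$ of $K$ inside the finite group $[K,K]\cap(G\times1)$. Then $M_0$ is normal in $G$. If it were central, \eqref{e:central} at the spare positions would give $\chi_a(M_0)=1$ for all $a$, contrary to \eqref{e:faithful}. So there is a letter $a$ such that no element of $X_a$ centralises $M_0$.

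Let $z\in\Omega_K$, let $a_j=a$, and let $D$ be the normal closure of $z_j$ in $K$. Then $[M,D]$ is a nontrivial normal subgroup of $K$ contained in $M\cap D$. By minimality $M=[M,D]\subseteq D$, and so $M\subseteq[D,D]$. If the class of $z_j$ lies in $HZ(K)$, it follows that $M\subseteq[D,D]\subseteq H$. There are more than $\kappa$ such positions $j$, so $(*)$ holds. The maps in $e_M^{\ot n}\I_K$ have image in $(W^{M_0})^{\ot n}$ and are negligible. Lemma~\ref{l:average} and induction finish this case.

\smallskip
\emph{Case 2: $[K,K]$ meets both factors trivially.} If $(g,g')\in K$ and $g\in Z$, then the commutators of $(g,g')$ with $K$ lie in $1\times G'$, so $g'\in Z'$. The converse holds likewise. Fix $T\in\I_K$ and $z$ with $T_z\neq0$.

We first show that if $x_j$ and $x_k$ are conjugate in $G$, then $z_j$ and $z_k$ are conjugate in $K$. Each class occurs among the $x_i$ more than $\kappa$ times, so it suffices to do this when $j$ is spare and $k\neq j$. After a move we may assume that $x_j=x_k$. Then $z_jz_k^{-1}=(1,\zeta')$ with $\zeta'\in Z'$, and \eqref{e:central} gives $\chi'_{b_i}(\zeta')=1$ for all $i\neq j,k$. If every letter of $W'$ occurs outside $\{j,k\}$, then $\zeta'=1$ by \eqref{e:faithful}. Otherwise some letter occurs exactly at $j$ and $k$. Then $n_0=2$, so $\kappa=0$ and $G'$ is abelian, and $b_j=b_k$ gives $y_j=y_k$. In both cases $z_j=z_k$, as required.

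In particular each $z_j$ is conjugate to an entry at another position. For spare $j$ the normal subgroup $K_j(z)$ therefore contains $z_j$, and so equals $K$. An element of $K\cap(G\times1)$ has the form $(\zeta,1)$ with $\zeta\in Z$, and now \eqref{e:central} and \eqref{e:faithful} force $\zeta=1$. Similarly $K\cap(1\times G')=1$. Thus $K$ is the graph of an isomorphism $\varphi:G'\to G$.

It follows that the class $C_j$ of $z_j$ in $K$ is the same for all $z\in\Omega_K$, and depends only on $a_j$. Put $M=[K,K]$. If $H$ does not contain $M$ then $HZ(K)\neq K$, so $HZ(K)$ fails to contain some $C_j$. That class occurs at more than $\kappa$ positions, so $(*)$ holds. By Lemma~\ref{l:average} and induction it remains to consider $T'\in e_M^{\ot n}\I_K$.

Let $F_j$ be the space of $M$-fixed vectors in $E_j$ with degrees in $C_j$, so that $T'\in F_1\ot\cdots\ot F_n$. The group $K$ acts on $F_j$ through $K/M$, in which $C_i$ becomes a single element $c_i$. Thus $R_{ij}$ acts on this tensor product as $c_i^{(j)}$. Each class occurs at least twice, so the $c_i$ with $i\neq j$ generate $K/M$. Since $T'\in\I$, we conclude that
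\[
T'\in F_1^K\ot\cdots\ot F_n^K\subseteq\Hom_\varphi^{\ot n}.\qedhere
\]
\end{proof}

\subsection{Irreducibility}

Let $\Hst_n(W)$ be the sum of the terms of \eqref{e:harm} with stable labels.

\begin{theorem}\label{t:main}
Let $V$ be a semisimple BVS of group type. Let $W$ run over its nonzero braided subspaces, up to isomorphism, and let $\pi$ run over the labels of degree $n$ for $W$ whose charges are all at least $n_0=\max(2,\kappa(V)+1)$.
\begin{enumerate}
\item[(a)] The images of $\C[LB_n]$ and $\C[\Aut(W)]$ in $\End(\Hst_n(W))$ are each other's commutants.
\item[(b)] The harmonic modules $Y(W,\pi)$ are nonzero, irreducible and pairwise non-isomorphic.
\item[(c)] Any other irreducible $L_n(V)$-module occurs in a harmonic module with a charge less than $n_0$. In particular, if all the $W$ are simple, then the list in {\rm(b)} is complete for $n\geq n_0$.
\end{enumerate}
\end{theorem}

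\begin{proof}
Let $T:\Hst_n(W')\to\Hst_n(W)$ be an $LB_n$-map, extended by zero on the orthogonal complement. Its blocks $W'[\wb]\to W[\wa]$ commute with the $R_{ij}$, and they vanish unless $\wa$ and $\wb$ satisfy the hypothesis of Proposition~\ref{p:inter}. Hence
\[
T=\Pi T\Pi'=\sum_\varphi\Pi T_\varphi\Pi',\qquad T_\varphi\in\Hom_\varphi^{\ot n}.
\]
The maps $T,\Pi,\Pi'$ commute with place permutations. Averaging over $\Sn_n$, we may take each $T_\varphi$ to be a symmetric tensor, and so a linear combination of powers $f^{\ot n}$ with $f\in\Hom_\varphi$.

The kernel and image of such an $f$ are YD submodules. If $f$ is not surjective then $\Pi f^{\ot n}=0$. If $f$ is not injective then it factors through the orthogonal projection onto the proper YD submodule $(\ker f)^\perp$, and $f^{\ot n}\Pi'=0$. Thus $T$ is a linear combination of maps $\Pi f^{\ot n}\Pi'$ in which $f:W'\to W$ is an isomorphism of BVSs.

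Consequently $\Hst_n(W)$ and $\Hst_n(W')$ have no common constituent unless $W\cong W'$, and the commutant of $LB_n$ on $\Hst_n(W)$ is spanned by $\Aut(W)$. Both actions are semisimple, so the double commutant theorem gives (a). It also shows that the nonzero $Y(W,\pi)$ with stable labels are irreducible and distinct. Proposition~\ref{p:nonzero} completes (b), and together with \eqref{e:occurs} it gives (c).
\end{proof}

\begin{remark}
Fix $V$ of dimension $N$. The codimension of $\Hst_n(V)$ in $V^{\ot n}$ is at most $(N-1)^n$ times a polynomial in $n$, for large $n$. Indeed, by Lemma~\ref{l:sub} and the proof of Proposition~\ref{p:nonzero}, every proper braided subspace lies in an $\Aut^0(V)$-translate of one of finitely many proper subspaces. The operators $f^{\ot n}$ span a space of polynomial dimension, so the non-harmonic part obeys this bound. So does the sum of the $V[\wa]$ in which some letter occurs fewer than $n_0$ times.
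\end{remark}

\subsection{Diagonal BVSs and the representations $\tau_N$}

A BVS is of \textbf{diagonal type} if $c(e_i\ot e_j)=q_{ij}e_j\ot e_i$. It is then semisimple with $\kappa=0$, and Theorem~\ref{t:main} covers all labels without a charge equal to $1$. The remaining difficulty is that $R$ does not detect $q_{ii}$ on a word containing $e_i$ only once.

\begin{theorem}\label{t:diag}
Let $V$ be of diagonal type, with all $q_{ii}$ equal and the other $q_{ij}$ arbitrary. For every $n$, the modules $Y(W,\pi)$, for $W$ up to isomorphism and $\pi$ any label of degree $n$, form a complete set of pairwise non-isomorphic irreducible $L_n(V)$-modules.
\end{theorem}

\begin{proof}
Since $\kappa=0$, Proposition~\ref{p:nonzero} applies to all labels. By the proof of Theorem~\ref{t:main}, it suffices to establish Proposition~\ref{p:inter} when each letter occurs at least once.

Write $q=q_{ii}$. A simple YD submodule of a braided subspace is a line $\C w$, and $w\ot w$ is an eigenvector of $R$. The coefficients of the $e_i\ot e_i$ show that its eigenvalue is $q$. So in both $W$ and $W'$ each degree acts on its own homogeneous component as $q$. In the notation of \S\ref{ss:moves}, this means that $z_j^{(j)}$ fixes $T_z$. All the groups are abelian, so by \eqref{e:move} $T_z$ is fixed by $k^{(j)}$ for every $k\in K(z)$ and every $j$.

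As before, $T_z$ is negligible unless $K(z)$ projects onto both factors. If it does and $T_z\neq0$, then \eqref{e:faithful} shows that $K(z)$ meets both factors trivially. It is then the graph of an isomorphism $\varphi$, and $T_z\in\Hom_\varphi^{\ot n}$.
\end{proof}

We now recall the representation $\tau_N$ of \cite[\S4.4]{KMRW}. On $(\C^N)^{\ot n}$ let $P_j$ be the flip of the factors $j,j+1$, and let $\Delta_j$ be the projection onto the words with equal colours in those places. Up to a rescaling of $\sigma_j$,
\[
\tau_N(\sigma_j)=P_j+(x-1)\Delta_j,\qquad\tau_N(s_j)=2\Delta_j-P_j\qquad(x\in\C^\times).
\]
For a partition $\lambda$ of $n$ with $k\leq N$ parts, let $Y_\lambda$ be the span of the words of content $\lambda$, and let $G_\lambda\leq\Sn_k$ be the group of colour permutations fixing $\lambda$. The harmonic modules of \cite[\S4.5]{KMRW} are the multiplicity spaces $Y_\lambda^{\underline\mu}$ in $Y_\lambda$ of the irreducible representations $\underline\mu$ of $G_\lambda$.

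\begin{cor}\label{c:tau}
For $x\neq-1$ and all $N$ and $n$, the $Y_\lambda^{\underline\mu}$ form a complete set of pairwise non-isomorphic irreducible modules for $\tau_N(\C[LB_n])$. If $x\neq\pm1$, the same is true for $\tau_N(\C[\B_n])$.
\end{cor}

\begin{proof}
We have $\tau_N(\sigma_j+s_j)=(x+1)\Delta_j$ and $\tau_N(\sigma_j^2)=1+(x^2-1)\Delta_j$. So in both cases the algebra is generated by the $P_j$ and $\Delta_j$. It is therefore $L_n(V)$ for the diagonal BVS with $R=1+\Delta$, and Theorem~\ref{t:diag} applies.

If $w=\sum w_ie_i$ lies in a braided subspace $W$, then $\sum w_i^2e_i\ot e_i\in W\ot W$, so $e_i\in W$ whenever $w_i\neq0$. Hence the braided subspaces are the coordinate subspaces $\C^k$. It follows that $\Aut(\C^k)$ is the monomial group, and that $\Har_n(\C^k)$ is spanned by the words using all $k$ colours. The labels are the representations induced from $\lambda\ot\underline\mu$ on $(\C^\times)^k\rtimes G_\lambda$. By Frobenius reciprocity their multiplicity spaces are the $Y_\lambda^{\underline\mu}$.
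\end{proof}

\begin{remark}
The $P_j$ and $\Delta_j$ are the generators of the party algebra acting on tensor space \cite{Ta,Ko}. The excluded values of $x$ are necessary. For $x=-1$ the algebra is a quotient of $\C[\Sn_n]$, and for $x=1$ so is the image of $\C[\B_n]$. In these cases the three dimensional module $Y_{(2,1)}$ is reducible.
\end{remark}

\subsection{Harmonic modules of affine BVSs}

For the affine family, Proposition~\ref{p:image} allows us to replace $n_0$ by a constant.

\begin{theorem}\label{t:affine}
Let $t$ and $1-t$ be units of $\Z_m$, and let $n\geq4$. The irreducible representations of $L_n(V_{m,t})$ are, without repetition, the harmonic modules $Y(V_{d,t},\pi)$, where $d$ divides $m$ and $\pi$ is an irreducible representation of $\AGL_1(\Z_d)$ (with scalars acting in degree $n$).
\end{theorem}

\begin{proof}
Consider the operation $(i,j)\mapsto ti+(1-t)j$ on a finite $\Z_m$-module. As $t$ and $1-t$ are units, the nonempty subsets closed under it are the cosets of subgroups, and the bijections preserving it are the affine ones. In particular $V_{d,t}$, which is simple, has automorphism group $\C^\times\times\AGL_1(\Z_d)$.

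Let $W\neq0$ be a braided subspace of $V_{m,t}$. By Lemma~\ref{l:sub}(a), its support is a coset of a subgroup $B\leq\Z_m$. Since $g_jg_k^{-1}$ is translation by $(1-t)(j-k)$, the group $B$ acts on $W$ by translations, with some kernel $M$. The same lemma shows that $W$ is graded by cosets of $M$. Hence $W$ is spanned by the sums of the $e_i$ over the $M$-cosets in its support, and $W\cong V_{d,t}$ with $d=[B:M]$. Every divisor $d$ occurs.

The intertwiners $V_{d',t}^{\ot n}\to V_{d,t}^{\ot n}$ are spanned by the indicator matrices of the $LB_n$-orbits on $(\Z_d\times\Z_{d'})^n$. We claim that the orbit of a tuple $v$ consists of all tuples with the same affine span $C$. Write $C$ as a coset of a subgroup $B$, which has two generators. The differences $u_j=v_j-v_n$ define a surjection $\Z_m^{n-1}\to B$. Over a local factor of $\Z_m$, any such surjection takes a suitable basis to a fixed minimal generating set followed by zeros. There is at least one zero, since $n-1\geq3$, and the corresponding basis vector may be rescaled. So $\SL_{n-1}(\Z_m)$ is transitive on these surjections. By Proposition~\ref{p:image} the image of $LB_n$ contains this group and all the maps $(u,v_n)\mapsto(u,v_n+\xi(u))$. The claim follows.

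By M\"obius inversion the intertwiners are spanned by the $f_C^{\ot n}$, where $f_C$ is the indicator matrix of a coset $C\subseteq\Z_d\times\Z_{d'}$. If $C$ does not project onto $\Z_d$, the image of $f_C$ lies in a subspace of type (i) in Lemma~\ref{l:sub}(b). If $C$ does not project injectively to $\Z_{d'}$, it lies in one of type (ii). The same applies to the transpose. So $f_C^{\ot n}$ is negligible unless $C$ is the graph of an affine bijection. As in Theorem~\ref{t:main}, the nonzero harmonic modules are irreducible and distinct.

Finally, let $d>1$ and $w=\sum_j\exp(2\pi\sqrt{-1}\,j/d)\,e_j$. The degrees $g_0,g_1$ generate the group of $V_{d,t}$. Every nontrivial normal subgroup of that group contains a nontrivial translation, and this acts on $w$ by a scalar other than $1$. Hence $e_0\ot e_1\ot w^{\ot n-2}$ is harmonic. Its translates span the regular representation of $\AGL_1(\Z_d)$, so every $\pi$ occurs. The case $d=1$ is trivial, and completeness is \eqref{e:occurs}.
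\end{proof}

\subsection{Sharpness}

We end by showing that the analogue of Corollary~\ref{c:tau} for arbitrary group-type BVSs and all charges is false, and that $n_0$ cannot be replaced by $n_0-1$ in Theorem~\ref{t:main}.

\begin{prop}\label{p:sharp}
For $\kappa=0$ and for each odd $\kappa\geq3$, there is a unitary group-type BVS $V$ with $\kappa(V)=\kappa$ that has a reducible harmonic module with all charges equal to $n_0-1$.
\end{prop}

\begin{proof}
For $\kappa=0$ take the diagonal BVS on $\C^2$ with $q_{11}=q_{12}=q_{21}=1$ and $q_{22}=-1$. Its braided lines are the two axes, and $\Aut(V)$ is the diagonal torus. So $\Har_2(V)=\langle e_1\ot e_2,e_2\ot e_1\rangle$ is a single harmonic module, with charges $1,1$. The $R_{ij}$ act trivially on it, so it is reducible.

Now let $d\geq1$, and let $p\equiv1\bmod4$ be prime. Let $V$ have orthonormal basis $e_v$, $v\in\F_p^d$, with $g_v(e_u)=e_{2v-u}$. Then $V$ is simple, $G=\F_p^d\rtimes\{\pm1\}$ has trivial centre, and as above $\Aut(V)=\C^\times\times\AGL_d(\F_p)$. A sequence of pairs $(g_v,g_w)$ is irredundant exactly when the points $(v,w)\in\F_p^{2d}$ are affinely independent. Hence $\kappa=2d+1$.

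Take $n=2d+1$. Let $\varepsilon$ be the quadratic character of $\F_p$, with $\varepsilon(0)=0$. Define $T\in\End(V^{\ot n})$ by its matrix entries
\[
T_{v,w}=\varepsilon\left(\det\begin{pmatrix}1&v_1&w_1\\ \vdots&\vdots&\vdots\\ 1&v_n&w_n\end{pmatrix}\right),\qquad v,w\in(\F_p^d)^n .
\]
The generators of $LB_n$ act on the displayed $n\times n$ matrix by row operations of determinant $\pm1$. Since $\varepsilon(-1)=1$, the operator $T$ commutes with $LB_n$ and is real symmetric. It is nonzero, and its diagonal entries vanish.

The image of $T$ is harmonic, by Lemma~\ref{l:sub}(b). Indeed, $T_{v,w}=0$ if the $v_j$ lie in a proper affine subspace, which deals with type (i). Every nontrivial normal subgroup of $G$ contains the group $M$ of translations along a line. In suitable coordinates, applying $e_M^{\ot n}$ averages $T_{v,w}$ over all values of one column. The determinant is linear in that column, so the average is zero. This deals with type (ii), and type (iii) contributes nothing as $V$ is simple.

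For $f\in\AGL_d(\F_p)$ we have $f^{\ot n}T=\varepsilon(\det f)T$. So the image of $T$ lies in the isotypic part of $\Har_n(V)$ for the one dimensional label $\pi=\varepsilon\circ\det$, and this part is $Y(V,\pi)$. Being self-adjoint, $T$ vanishes on its orthogonal complement. Thus $T$ restricts to a nonzero endomorphism of $Y(V,\pi)$ of trace zero. By Schur's lemma $Y(V,\pi)$ is reducible, and its only charge is $n=n_0-1$.
\end{proof}

The case $d=1$ is the affine BVS $V_{p,-1}$ with $n=3$. So the bound $n\geq4$ in Theorem~\ref{t:affine} is sharp as well.

\end{document}
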